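\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hX}{\hat X}
\newcommand{\hY}{\hat Y}
\newcommand{\wt}[1]{\langle #1\rangle}
\newcommand{\fl}[2]{\lfloor #1\rfloor_{#2}}
\newcommand{\nJ}[1]{\| #1\|_{J}}

\title[Coupled FBSDEs: multilevel scheme and optimal complexity]{Coupled FBSDEs in high dimension: multilevel scheme and optimal complexity}
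\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the complexity exponent of forward-backward stochastic differential equations (FBSDEs) whose backward component enters both the drift and the diffusion coefficient of the forward one. The coefficients are Lipschitz and do not depend on the martingale integrand $Z$. The diffusion may degenerate, and the horizon is arbitrary as long as the decoupling field is Lipschitz. We construct a multilevel scheme that reaches accuracy $\eps$ with $O(\eps^{-4-\delta})$ evaluations of the coefficients, uniformly in the dimension. We then prove that no randomized algorithm can lower the exponent $4$, even for a scalar backward equation and at the price of any polynomial factor in the dimension. When the coupling acts through the drift only, the optimal exponent is $2$.
\end{abstract}

\maketitle

\section{Introduction}

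Let $W$ be a Brownian motion in $\R^r$, with augmented filtration $(\cF_t)$, and let $T>0$. We study the numerical solution of the coupled system
\begin{align}
X_t&=x+\int_0^t b(s,X_s,Y_s)\,\ud s+\int_0^t\sigma(s,X_s,Y_s)\,\ud W_s,\label{eq:fwd}\\
Y_t&=g(X_T)+\int_t^T f(s,X_s,Y_s)\,\ud s-\int_t^T Z_s\,\ud W_s,\label{eq:bwd}
\end{align}
where $X$ takes values in $\R^d$ and $Y$ in $\R^m$. In the well-posed case $Y_t=u(t,X_t)$, and the \emph{decoupling field} $u$ is a generalized solution of the quasilinear system
\begin{equation}\label{eq:pde}
\partial_tu^i+\tfrac12\operatorname{tr}\big(\sigma\sigma^\top(t,x,u)\,D^2u^i\big)+b(t,x,u)\cdot\nabla u^i+f^i(t,x,u)=0,\qquad u(T,\cdot)=g,
\end{equation}
see \cite{MPY,PT}. The question is how much work it takes to compute $u(0,x)$ within $\eps$ when the dimension is large.

For decoupled equations with smooth data, Chassagneux and Garcia Trillos \cite{CGT} combine cubature on Wiener space, extrapolation and interpolation, and obtain the complexity $\eps^{-d-1/2}$. They experiment with sparse grids to weaken the role of $d$, and leave the analysis open. The dimension was removed from the exponent by the multilevel Picard method \cite{EHJK,HJKNW}. That method now covers gradient-dependent nonlinearities under summability conditions \cite{HJK}, variable coefficients \cite{NNW}, and whole trajectories of BSDEs \cite{HJKN}. In all these results the forward diffusion is known in advance.

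Coupled systems have been approximated by finite differences \cite{DMP}, by quantization on a grid \cite{DM}, by Markovian iteration and regression \cite{BZ}, by recursive local Picard iterations \cite{CCD} and by neural networks \cite{HL}. These methods either have a cost that is exponential in the dimension or in the number of time steps, or come with error bounds that depend on the quality of a regression or of a training procedure. To our knowledge, no bound polynomial in the dimension and in $1/\eps$ was known for \eqref{eq:fwd}--\eqref{eq:bwd}. The obstacle is the stochastic integral in \eqref{eq:fwd}. One forward path needs $Y$ at about $\eps^{-2}$ dates, each value of $Y$ needs further forward paths, and the depth of this nesting grows as $\eps\to0$.

In this work we overcome this obstacle and show that the resulting exponent is the best possible. We run the Picard iteration on path space, so that the difference between two consecutive levels is a martingale. A martingale is regular in time \emph{in proportion to its size}. The small and expensive corrections can therefore be frozen on coarse time grids, with no smoothness of the coefficients and no ellipticity.

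The telescopic sums we use come from multilevel Monte Carlo \cite{Hei,Gil} and from \cite{EHJK,HJKNW}. Nested time grids were used for decoupled BSDEs in \cite{HJKN}, which is the closest earlier work. The passage from short to long horizons follows the idea of \cite{Del,CCD}.

We now state our assumptions, describe the scheme and give the main results.

\subsection{Main Assumptions}

Vectors carry the Euclidean norm and matrices the Frobenius norm.

\begin{Assumption}\label{H1}
There is $L>0$ such that each $\varphi\in\{b,\sigma,f,g\}$ satisfies
\[
|\varphi(t,x,y)-\varphi(t',x',y')|\le L\big(|t-t'|^{1/2}+|x-x'|+|y-y'|\big).
\]
\end{Assumption}

\begin{Assumption}\label{H2}
There are $\Lambda>0$ and a measurable function $u:[0,T]\times\R^d\to\R^m$, $\Lambda$-Lipschitz in $x$, with the following property. For every $(t,x)$, the system started from $x$ at time $t$ has a square-integrable solution with $Y_s=u(s,X_s)$.
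\end{Assumption}

Assumption \ref{H2} is the usual criterion of well-posedness, see \cite{MWZZ}. It holds with a dimension-free $\Lambda$ for short horizons or weak coupling \cite{Ant,PT}. It holds for all horizons, with a $\Lambda$ that may depend on the dimension, under ellipticity and boundedness conditions \cite{Del}. By It\^o's formula, it also holds whenever \eqref{eq:pde} has a classical solution with bounded gradient. The size of the data is measured by
\[
B:=1+|b(0,0,0)|+|\sigma(0,0,0)|+|f(0,0,0)|+|g(0)|,\qquad \wt{x}:=B+|x|.
\]

The \emph{cost} of an algorithm counts evaluations of $b,\sigma,f,g$, draws of a uniform number or of a Gaussian vector in $\R^r$, and vector operations (sums, scalar multiples and matrix-vector products). Each vector operation takes $O((d+m)r)$ arithmetic operations.

\subsection{Forward scheme}

We first remove the driver. Put $I_t=\int_0^tf(s,X_s,Y_s)\,\ud s$ and replace $(X,Y)$ by $((X,I),Y+I)$. The new system has drift $(b,f)(t,x,y-i)$, diffusion coefficient $(\sigma(t,x,y-i),0)$, terminal function $g(x)+i$, decoupling field $u(t,x)+i$ and driver zero. It satisfies our assumptions with the constants $4L+1$ and $\Lambda+1$. \emph{In the description and in the analysis of the schemes we therefore take $f=0$}, so that $Y$ is a martingale.

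Fix an integer $M\ge16$, an interval $J=[t_0,t_0+\tau]$ with $\tau\le1$, and a starting point $x$ at time $t_0$. Let $\pi_n$ be the uniform grid of $J$ with $M^n$ steps, and let $\fl{t}{n}$ be the last point of $\pi_n$ not exceeding $t$. Suppose that we have random approximations $G^n$ of the function $G:=u(t_0+\tau,\cdot)$.

A \emph{run of level $n\ge1$} takes as input the values on $\pi_n$ of a path $\omega$. It builds a step process $\hY$ as explained below. It then sets $\hX_{t_0}=x$ and, for consecutive points $s<s'$ of $\pi_n$,
\begin{equation}\label{eq:euler}
\hX_{s'}=\hX_s+b(s,\hX_s,\hY_s)(s'-s)+\sigma(s,\hX_s,\hY_s)(\omega_{s'}-\omega_s).
\end{equation}
Its output is $\Xi^n(\omega):=G^n(\hX_{t_0+\tau})$. We put $\Xi^0:=0$. Every run and every call of $G^n$ uses fresh internal randomness.

\subsection{Backward scheme}\label{sec:bwd}

For $s\in J$, let $\omega\otimes_s W'$ be the path that equals $\omega$ up to time $s$ and then follows the increments of an independent Brownian motion $W'$. For $j\ge1$ and $k\ge0$, let
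\[
D^{j,k}_s:=\text{the average of $M^k$ independent copies of }(\Xi^j-\Xi^{j-1})(\omega\otimes_sW'),
\]
the path $\omega$ being fixed. This requires $\omega$ only at $s$ and at the earlier points of $\pi_j$. The process used at level $n$, and our approximation of $u(t_0,x)$, are
\begin{equation}\label{eq:Yhat}
\hY_t:=\sum_{j=1}^{n-1}D^{j,n-j}_{\fl{t}{n-j}},\qquad\qquad U^n(x):=\sum_{j=1}^{n}D^{j,n-j}_{t_0}.
\end{equation}
Thus the $j$th correction is computed at $M^{n-j}$ dates only, with $M^{n-j}$ samples at each date. All the runs called in \eqref{eq:Yhat} start from the same point $(t_0,x)$.

Finally, $[0,T]$ is cut into intervals of equal length $\tau$. On the last one $G^n=g$. On each of the others, $G^n$ is the approximation $U^{n+n_0}$ attached to the next interval, for a fixed shift $n_0$.

\subsection{Main results}

\subsubsection{Complexity control}

We write $\|\cdot\|$ for the norm of $L^2(\P)$.

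\begin{Theorem}[Upper bound]\label{th:upper}
Let Assumptions \ref{H1} and \ref{H2} hold, and let $\delta>0$. There are $M,\tau,n_0$ and $C$, depending only on $(\delta,L,\Lambda,T)$, with the following property. For all $x\in\R^d$ and $\eps\in(0,1]$, the scheme at a suitable level returns $\hat u$ with
\[
\|\hat u-u(0,x)\|\le\eps\qquad\text{at a cost of at most}\qquad C\,\big(\wt{x}/\eps\big)^{4+\delta}.
\]
Within the same cost it returns step processes $\hX,\hY$ such that $\int_0^T(\|\hX_t-X_t\|^2+\|\hY_t-Y_t\|^2)\,\ud t\le\eps^2$.
\end{Theorem}

In particular the cost is polynomial in the dimension as soon as $\wt x$ is, and $L$ and $\Lambda$ stay bounded.

\subsubsection{Optimality}

The exponent $4$ is twice the usual Monte Carlo exponent. Our second result shows that it belongs to the problem and not to the scheme. It applies to all randomized algorithms that access the coefficients through adaptively chosen evaluations, all other operations being free.

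\begin{Theorem}[Lower bound]\label{th:lower}
Let $\delta>0$. For every sufficiently small $\eps$ there are dimensions $d,r\le\eps^{-\delta}$ and a family of systems with
\[
m=1,\quad T=L=B=1,\quad\Lambda=2,\quad b=0,\quad\sigma=\sigma(t,y),\quad f=f(t,x),
\]
that has the following property. Any randomized algorithm which approximates $u(0,0)$ with root mean square error at most $\eps$ on the whole family makes, on some member of the family, at least $\eps^{-4+\delta}$ evaluations on average.
\end{Theorem}

Hence no bound of the form $C(d+m+r)^a\eps^{-p}$ holds with $p<4$, whatever the value of $a$. The feedback through the diffusion coefficient is responsible for this, as the last result shows.

\begin{Theorem}[Coupling through the drift]\label{th:drift}
Let Assumptions \ref{H1} and \ref{H2} hold, and suppose that $\sigma$ does not depend on $y$. Then $u(0,x)$ can be computed with root mean square error $\eps\in(0,1]$ at a cost of at most $C(\wt{x}/\eps)^{2+\delta}$, where $C$ depends only on $(\delta,L,\Lambda,T)$.
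\end{Theorem}

The exponent $2$ is optimal already for $b=f=0$. Indeed, by Bakhvalov's theorem \cite{Bak}, the randomized integration of $1$-Lipschitz functions on $[0,1]^d$ requires at least $c_d\,\eps^{-2d/(d+2)}$ evaluations.

\begin{Remark}
The results have the following limits. The coefficients do not depend on $Z$; such a dependence raises difficulties of another kind, see \cite{HN}. The systems of Theorem \ref{th:lower} are degenerate and only Lipschitz, so that a smaller exponent remains possible under ellipticity or smoothness. The constant $C$ grows exponentially with $T/\tau$, and we make no claim about practical efficiency. Finally, our schemes are randomized and do not settle the question on sparse grids raised in \cite{CGT}.
\end{Remark}

Section \ref{sec:forward} contains the estimates on the forward process. Section \ref{sec:backward} studies the backward approximation and proves Theorems \ref{th:upper} and \ref{th:drift}. Section \ref{sec:lower} proves Theorem \ref{th:lower}. Two Gaussian estimates are deferred to the Appendix.

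\section{Convergence analysis for the forward process}\label{sec:forward}

\subsection{Notation}

In Sections \ref{sec:forward} and \ref{sec:backward}, $c$ denotes a constant that depends only on $(L,\Lambda,T)$ and may vary between occurrences. The pair $(X,Y)$ is the solution started from $(t_0,x)$. We put
\[
\xi:=G(X_{t_0+\tau}),\qquad\text{so that}\qquad Y_t=\E[\xi\mid\cF_t]\quad\text{for }t\in J.
\]
For a process $\varphi$ we set $\nJ{\varphi}^2:=\tau^{-1}\int_J\|\varphi_t\|^2\,\ud t$. Schemes are run on the input $\omega=W$. A process is called \emph{adapted} if its value at time $t$ depends only on $(W_s)_{s\le t}$ and on randomness independent of $W$.

\subsection{A priori estimates and stability}

\begin{Lemma}\label{le:apriori}
We have $|u(t,x)|\le c\wt x$ for all $(t,x)$ and, for $s,t\in J$,
\[
\|X_t\|+\|Y_t\|\le c\wt x,\qquad\|X_t-X_s\|\le c\wt x\,|t-s|^{1/2}.
\]
\end{Lemma}

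\begin{proof}
Let $\mu=\sup_{t\in J}\|X_t-x\|$. Since $Y$ is a martingale, $\|Y_t\|\le|G(x)|+\Lambda\mu$. The It\^o isometry then gives $\mu\le c\sqrt\tau\,(\wt x+|G(x)|+\mu)$. If $\tau$ is below a threshold depending only on $(L,\Lambda,T)$, we deduce that
\[
|u(t_0,x)|=|Y_{t_0}|\le c\,(\wt x+|G(x)|).
\]
The first claim follows by backward induction from $|g(x)|\le c\wt x$, in a bounded number of steps. Consequently $X$ solves an SDE whose coefficients are bounded by $c\wt\cdot$, which gives the other claims.
\end{proof}

\begin{Lemma}\label{le:euler}
\begin{enumerate}[i.]
\item If $\hY$ is adapted and constant on the cells of $\pi_n$, the scheme \eqref{eq:euler} satisfies
\[
\max_{s\in\pi_n}\|\hX_s-X_s\|\le c\sqrt\tau\,\big(\nJ{\hY-Y}+M^{-n/2}\wt x\big).
\]
\item Suppose that $\sigma$ does not depend on $y$. Replace the drift term of \eqref{eq:euler} by $\hat A_{s'}-\hat A_s$, where $\hat A$ is adapted and $\hat A_{t_0}=0$. Then
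\[
\max_{s\in\pi_n}\|\hX_s-X_s\|\le c\max_{s\in\pi_n}\Big\|\hat A_s-\int_{t_0}^sb(t,X_t,Y_t)\,\ud t\Big\|+cM^{-n/2}\wt x.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $\underline t=\fl tn$. In case i, the Cauchy--Schwarz inequality and the It\^o isometry give, for $s\in\pi_n$,
\[
\|\hX_s-X_s\|^2\le c\int_{t_0}^s\Big(\|\hX_{\underline t}-X_{\underline t}\|^2+\|X_{\underline t}-X_t\|^2+(t-\underline t)+\|\hY_t-Y_t\|^2\Big)\ud t.
\]
In case ii, the last integrand is absent and the squared error on $\hat A_s$ is added outside the integral. We conclude by Lemma \ref{le:apriori} and Gronwall's lemma.
\end{proof}

\section{Study of the backward approximation}\label{sec:backward}

We define the error at level $n$ and the martingale corrections by
\[
e_n:=\|\Xi^n(W)-\xi\|,\qquad\cM^j_t:=\E\big[\Xi^j(W)-\Xi^{j-1}(W)\mid\cF_t\big].
\]
The conditional expectation also averages over the internal randomness. We set
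\[
\rho:=2/\sqrt M\le1/2,\qquad\gamma:=5M^2.
\]

\subsection{Freezing and sampling errors}

The first lemma is elementary, but the whole method rests on it.

\begin{Lemma}\label{le:freeze}
Every square-integrable martingale $\cM$ on $J$ satisfies
$\nJ{\cM-\cM_{\fl{\cdot}{k}}}\le M^{-k/2}\|\cM_{t_0+\tau}\|$.
\end{Lemma}

\begin{proof}
On a cell $[s,s')$ of $\pi_k$ we have $\|\cM_t-\cM_s\|\le\|\cM_{s'}-\cM_s\|$. Each cell has relative length $M^{-k}$. By orthogonality, the squared norms of the increments add up to at most $\|\cM_{t_0+\tau}\|^2$.
\end{proof}

\begin{Lemma}\label{le:sample}
For all $s\in J$,
\[
\|\cM^j_s\|\le e_j+e_{j-1},\qquad\|D^{j,k}_s-\cM^j_s\|\le M^{-k/2}(e_j+e_{j-1}),\qquad\Big\|\sum_{j=1}^n\cM^j_s-Y_s\Big\|\le e_n.
\]
\end{Lemma}

\begin{proof}
The path $W\otimes_sW'$ is a Brownian motion. Hence each term of the average $D^{j,k}_s$ has norm at most $e_j+e_{j-1}$. Given $\cF_s$, these terms are independent and have mean $\cM^j_s$. This proves the first two bounds. The sum in the third one telescopes to $\E[\Xi^n(W)\mid\cF_s]$.
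\end{proof}

\subsection{Analysis on one interval}

\begin{Definition}\label{de:adm}
The family $(G^n)_{n\ge1}$ is admissible with constant $A$ if, for all $n$ and $x'$, we have $\|G^n(x')-G(x')\|\le\rho^n\wt{x'}$ and one call of $G^n$ costs at most $A\gamma^n$.
\end{Definition}

\begin{Proposition}\label{pr:local}
There is $\tau_*>0$, depending only on $(L,\Lambda,T,M)$, such that the following holds. If $\tau\le\tau_*$ and $(G^n)$ is admissible with constant $A$, then at level $n$
\[
\max_{s\in\pi_n}\|\hX_s-X_s\|+\nJ{\hY-Y}+\|U^n(x)-u(t_0,x)\|\le c\,\rho^{n-1}\wt x.
\]
Both a run of level $n$ and the computation of $U^n(x)$ cost at most $c(A+1)\gamma^n$.
\end{Proposition}

\begin{proof}
1. \emph{Error.} The process $\hY$ in \eqref{eq:Yhat} is adapted and constant on the cells of $\pi_n$. We decompose its error as
\[
\hY_t-Y_t=\sum_{j=1}^{n-1}\Big(D^{j,n-j}_{\fl t{n-j}}-\cM^j_{\fl t{n-j}}\Big)+\sum_{j=1}^{n-1}\Big(\cM^j_{\fl t{n-j}}-\cM^j_t\Big)+\Big(\sum_{j=1}^{n-1}\cM^j_t-Y_t\Big).
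\]
Lemmas \ref{le:freeze} and \ref{le:sample} give
\begin{equation}\label{eq:Rn}
\nJ{\hY-Y}\le R_n:=e_{n-1}+2\sum_{j=1}^{n-1}M^{-(n-j)/2}(e_j+e_{j-1}).
\end{equation}
The randomness of $G^n$ is independent of $\hX$. Therefore
\begin{equation}\label{eq:en}
e_n\le\Lambda\|\hX_{t_0+\tau}-X_{t_0+\tau}\|+\rho^n\big(B+\|\hX_{t_0+\tau}\|\big)\le c\|\hX_{t_0+\tau}-X_{t_0+\tau}\|+c\rho^n\wt x.
\end{equation}
By Lemmas \ref{le:apriori} and \ref{le:euler}, there is thus $c_1\ge1$, depending only on $(L,\Lambda,T)$, such that
\[
e_0\le c_1\wt x,\qquad e_n\le c_1\rho^n\wt x+c_1\sqrt\tau\,R_n.
\]
Take $\tau_*=(\rho/10c_1)^2$ and suppose that $e_j\le2c_1\rho^j\wt x$ for $j<n$. Since $M^{-1/2}=\rho/2$, we find
\[
R_n\le2c_1\rho^{n-1}\wt x\Big(1+4\sum_{k\ge1}2^{-k}\Big)=10c_1\rho^{n-1}\wt x.
\]
Hence $e_n\le2c_1\rho^n\wt x$, and by induction this holds for all $n$. The bounds on $\hY$ and $\hX$ follow from \eqref{eq:Rn} and Lemma \ref{le:euler}. Lemma \ref{le:sample} at $s=t_0$ gives
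\[
\|U^n(x)-u(t_0,x)\|\le e_n+\sum_{j=1}^nM^{-(n-j)/2}(e_j+e_{j-1})\le10c_1\rho^{n-1}\wt x.
\]

2. \emph{Cost.} Let $\cC_n$ be the cost of a run of level $n$, with $\cC_0=0$. The $j$th correction needs $M^{2(n-j)}$ samples in all. Each sample requires a path on $\pi_j$ and two runs. Thus
\[
\cC_n\le A\gamma^n+cnM^n+\sum_{j=1}^{n-1}M^{2(n-j)}\big(\cC_j+\cC_{j-1}+cM^j\big).
\]
If $\cC_j\le A'\gamma^j$ for $j<n$, the right-hand side is at most $(A+c+2A'\sum_{k\ge1}5^{-k})\gamma^n$. The induction closes with $A'=2(A+c)$. Finally, $U^n(x)$ costs at most $\sum_{j\le n}M^{n-j}(\cC_j+\cC_{j-1}+cM^j)\le c(A+1)\gamma^n$.
\end{proof}

\subsection{Global analysis: Proof of Theorem \ref{th:upper}}

Cut $[0,T]$ into $\lceil T/\tau_*\rceil$ equal intervals. Choose $n_0$ such that $c\rho^{n_0-1}\le1$, where $c$ is the constant of Proposition \ref{pr:local}. On the last interval, $G^n=g$ is admissible with constant $1$. If $(G^n)$ is admissible on an interval with constant $A$, then $(U^{n+n_0})$ is admissible on the preceding one with constant $c(A+1)\gamma^{n_0}$. The point is that $\tau_*$ does not depend on $A$.

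After finitely many steps we obtain an approximation of $u(0,x)$ with error at most $\rho^n\wt x$ and cost at most $C\gamma^n$, where $C$ depends only on $(L,\Lambda,T,M)$. Let $n\ge1$ be the first integer with $\rho^n\wt x\le\eps$. The cost is then at most $C\gamma\,(\wt x/\eps)^{p}$, with
\[
p=\frac{\log(5M^2)}{\log(\sqrt M/2)}.
\]
Since $p\to4$ as $M\to\infty$, the first claim is proved.

For the trajectories, we make one run of level $n$ on each interval in turn. The input is $W$, and the starting point is the end point of the previous run. The exact forward process solves an SDE with Lipschitz coefficients, and $Y=u(\cdot,X)$. So two exact solutions with different starting points differ in $L^2$ by at most $c$ times the initial distance. By Proposition \ref{pr:local} and Lemma \ref{le:apriori}, the total error is at most $C\rho^n\wt x$. We choose $n$ accordingly. \qed

\subsection{Coupling through the drift: Proof of Theorem \ref{th:drift}}

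When $\sigma$ does not depend on $y$, the backward component is needed at a few random dates only. We now take $\gamma=20M$, also in Definition \ref{de:adm}. We keep the definitions of $D^{j,k}_s$ and $U^n$, and modify the runs.

For $j\ge1$, $t\in J$ and $s=\fl tj$, put
\[
b^j(t):=b\Big(s,\hX^j_s,\sum_{l=1}^jD^{l,j-l}_s\Big),\qquad b^0:=0,
\]
where $\hX^j$ is the path produced by a fresh run of level $j$ on $\omega$. Let $V$ be uniform on $J$, and let $\hat A^j$ be the average of $M^{n-j}$ independent copies of the process
\[
t\longmapsto\tau\,(b^j-b^{j-1})(V)\,\mathbf 1_{\{V<t\}},
\]
the path $\omega$ being fixed. A run of level $n$ uses the scheme of Lemma \ref{le:euler}.ii with $\hat A=\sum_{j=1}^{n-1}\hat A^j$. By induction on $n$, the processes $\hat A$ and $\hX^n$ are adapted.

\smallskip
1. \emph{Error.} For $n\ge1$, add $\max_{s\in\pi_n}\|\hX^n_s-X_s\|$ to the definition of $e_n$. Put $p_j:=\nJ{b^j-b(\cdot,X,Y)}$. Lemma \ref{le:apriori}, Lemma \ref{le:freeze} applied to $Y$, and Lemma \ref{le:sample} give
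\[
p_j\le c\Big(e_j+\sum_{l=1}^jM^{-(j-l)/2}(e_l+e_{l-1})+M^{-j/2}\wt x\Big).
\]
Given $W$, the copies that make up $\hat A$ are independent, and their means telescope to $\int_{t_0}^t\E[b^{n-1}(s)\mid W]\,\ud s$. Therefore
\[
\Big\|\hat A_t-\int_{t_0}^tb(s,X_s,Y_s)\,\ud s\Big\|\le\tau R'_n,\qquad R_n':=p_{n-1}+\sum_{j=1}^{n-1}M^{-(n-j)/2}(p_j+p_{j-1}).
\]
By Lemma \ref{le:euler}.ii and \eqref{eq:en}, there is $c_2$ with $e_0\le c_2\wt x$ and $e_n\le c_2(\rho^n\wt x+\tau R'_n)$. If $e_j\le2c_2\rho^j\wt x$ for $j<n$, then $p_j\le c\rho^{j-1}\wt x$ for $j<n$, and $R'_n\le c\rho^{n-2}\wt x$. So the induction closes for $\tau\le\rho^2/c$. As before, $\|U^n(x)-u(t_0,x)\|\le c\rho^{n-1}\wt x$.

\smallskip
2. \emph{Cost.} Suppose that $\cC_j\le A'\gamma^j$ for $j<n$. One evaluation of $b^j$ then costs at most
\[
c+\cC_j+\sum_{l=1}^jM^{j-l}(\cC_l+\cC_{l-1}+cM^l)\le(4A'+c)\gamma^j.
\]
Hence
\[
\cC_n\le(A+c)\gamma^n+2(4A'+c)\sum_{j<n}M^{n-j}\gamma^j\le\Big(A+c+\frac{8}{19}A'\Big)\gamma^n,
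\]
and we may take $A'=2(A+c)$. The computation of $U^n(x)$ again costs at most $c(A+1)\gamma^n$.

The global argument is unchanged. It gives the exponent $\log(20M)/\log(\sqrt M/2)$, which tends to $2$. \qed

\section{Complexity lower bound}\label{sec:lower}

The construction rests on two facts. To recover a Brownian-like path within $N^{-1/2}$ from values observed with unit noise, one needs about $N^2$ observations. And a diffusion coefficient can copy the path of $Y$ into the state without loss of $L^2$ norm. We use this copy as the key of a lock hidden in $f$, and we nest $K$ such locks. Each lock divides the size of the signal by about $N^{1/2}$ and multiplies the cost by $N^2$.

Averaging over a random instance is Bakhvalov's technique \cite{Bak}. Hiding information in regions that an algorithm is unlikely to visit is a classical idea in optimization, see \cite{NY,CDHS}.

We fix an integer $K\ge1$ and $\kappa\in(0,1/10]$, and let $N\to\infty$. Constants $C$ may depend on $K$ and $\kappa$, but not on $N$. We write $[s]$ for the projection of $s\in\R$ on $[-N^\kappa,N^\kappa]$.

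\subsection{A random tree}

A \emph{node} of level $k\in\{0,\dots,K\}$ is a word $v\in\{-1,1\}^{2Nk}$. If $k<K$, its children are the words $(v,p,q)$ with $p,q\in\{-1,1\}^N$. The nodes of level $K$ are the leaves.

For each node $v$ that is not a leaf, take standard normal variables $\eta(v,p')$, indexed by the words $p'$ of length less than $N$, and $\zeta(v,p,q)$, indexed by the children. Define
\[
S_i(v,p):=N^{-1/2}\sum_{j=1}^ip_j\,\eta(v,p_1\dots p_{j-1}),\qquad\beta(v,p,q):=S_N(v,p)+\zeta(v,p,q).
\]
We call $\beta(v)$ the \emph{label} of $v$. The label $\beta(\emptyset)$ of the root is a uniform sign. All the variables $\eta$, $\zeta$ and $\beta(\emptyset)$ are independent.

A realization of the tree is \emph{regular} if the following holds for every $v$ that is not a leaf, when $(p,q)$ is drawn uniformly and the tree is kept fixed:
\begin{gather}
\P\Big(\max_{i\le N}|S_i(v,p)|>N^\kappa/2\Big)\le N^{-4},\label{eq:reg1}\\
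\Big|\E\big[\,[\beta(v,p,q)]\mid p_1,\dots,p_i\big]-S_i(v,p)\Big|\le2N^{-2}\quad\text{whenever }|S_i(v,p)|\le N^\kappa/2.\label{eq:reg2}
\end{gather}
By Lemma \ref{le:regular}, the tree is regular with probability tending to $1$.

\subsection{The coefficients}

Let $T_k=k/K$, and call $[T_{k-1},T_k]$ \emph{stage $k$}. Its first half is cut into $3N+1$ slots of equal length $\ell$. They come in the following order:
\begin{itemize}
\item one \emph{gate} slot;
\item $N$ pairs, each made of an \emph{address} slot followed by a \emph{recording} slot;
\item $N$ further address slots.
\end{itemize}
For a slot $I$, let $\phi_I(t)=\operatorname{dist}(t,I^c)/\ell\le1/2$. We put $\lambda^2=\int\phi_I^2\,\ud t=\ell/12$, so that $\lambda^{-1}\le C\sqrt N$.

\smallskip
\emph{Forward equation.} Write $W=(W^0,\tilde W)$, with $W^0$ scalar and $\tilde W$ of dimension $N^2$. The state has one real coordinate $x_I$ for each gate or address slot $I$. It has one block $x_{k,i}\in\R^{N^2}$ for the $i$th recording slot $I_{k,i}$ of stage $k$. Starting from $0$, we let
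\[
\ud X^I_t=N^{-2}\phi_I(t)\,\ud W^0_t,\qquad\ud X^{k,i}_t=N^{-1}\phi_{I_{k,i}}(t)\,\chi(Y_t)\,\ud\tilde W_t,
\]
where $\chi$ is the projection on $[-N^{-2},N^{-2}]$. This defines $\sigma(t,y)$, which does not depend on the tree. For large $N$ we have $d,r\le N^4$.

\smallskip
\emph{Backward equation.} For a gate or address slot $I$, put $z_I=N^2x_I/\lambda$. Along the forward process, the final values of the $z_I$ are independent standard normal variables. Let $s_I$ be the projection of $N^5z_I$ on $[-1,1]$. We say that the slot is \emph{clear} if $|s_I|=1$. This fails with probability at most $N^{-5}$.

The signs of the address coordinates of stages $1,\dots,k$ form a node $v_k$ of level $k$, with $v_0=\emptyset$. The first $N$ address signs of stage $k$ form a word $p^k$. Define the amplitudes
\[
\alpha_{K+1}=N^{-11},\qquad\alpha_k=N^{-1/2-3\kappa}\,\alpha_{k+1}.
\]
For $k\le K$, the \emph{lock} of stage $k$ is $\Theta_k:=\min\{1,(2-N^\kappa\Delta_k)_+\}$, where
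\[
\Delta_k^2:=\sum_{i=1}^N\Big(\frac{|x_{k,i}|}{\lambda\alpha_{k+1}}-|S_i(v_{k-1},p^k)|\Big)^2.
\]
We set $\Theta_{K+1}:=1$. For $1\le k\le K+1$, the $k$th \emph{payment} is
\[
P_k(x):=\alpha_k\,[\beta(v_{k-1})]\,\Gamma_k\,\Theta_k,\qquad\Gamma_k:=\prod_{\substack{I\text{ gate of}\\\text{a stage}\,<k}}s_I\ \prod_{\substack{I\text{ address of}\\\text{a stage}\,\le k}}|s_I|.
\]
It is understood that $P_k=0$ when $\Gamma_k=0$. Finally, let $\psi_k$ be the tent function with integral $1$ supported on the second half of stage $k$, and set
\[
b=0,\qquad f(t,x)=\sum_{k=1}^K\psi_k(t)P_k(x),\qquad g=P_{K+1}.
\]

\begin{Lemma}\label{le:class}
For large $N$, every realization of these coefficients satisfies Assumptions \ref{H1} and \ref{H2} with $T=L=B=1$ and $\Lambda=2$. The solution from any initial condition is unique, and $|Y|\le N^{-2}$.
\end{Lemma}

\begin{proof}
Fix the signs of the address coordinates of the stages up to $k$. On the corresponding region, the Lipschitz constant of $P_k$ in the gate and address coordinates is at most
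\[
\alpha_kN^\kappa\sqrt{K(2N+1)}\,N^7/\lambda\le CN^{-2}.
\]
In the recordings it is at most $\alpha_kN^{2\kappa}/(\lambda\alpha_{k+1})\le CN^{-\kappa}$. Since $P_k$ vanishes on the boundary of each region, it is globally $CN^{-\kappa}$-Lipschitz. It is also bounded by $N^{\kappa-11}$.

So for large $N$, the functions $f$ and $g$ are $\frac12$-Lipschitz in $(t,x)$. The coefficient $\sigma$ is $\frac12$-Lipschitz in $y$, and its Lipschitz constant in $t$ is at most $N^{-2}/\ell\le1$. All the coefficients vanish at the origin.

Consider the Picard map that sends a process $Y$ first to $X$, and then to the process $\E[g(X_1)+\int_t^1f(s,X_s)\,\ud s\mid\cF_t]$. Take two inputs at distance $D$ for the norm $\sup_t\|\cdot\|$, and two starting points $x,x'$. The outputs are at distance at most $|x-x'|+D/2$. The map is thus a contraction, and $u$ is $2$-Lipschitz. The identity $Y_s=u(s,X_s)$ follows from uniqueness in the usual way. Lastly, $|Y|\le(K+1)N^{\kappa-11}\le N^{-2}$.
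\end{proof}

\subsection{The value of the solution}

In this subsection the tree is fixed and the system starts from $(0,0)$. The coordinates that enter $P_k$ no longer move during the second half of stage $k$ or later. We write $P_k$, $\Gamma_k$, $\Theta_k$ and $\Delta_k$ for their final values along $X$. For $t$ in the first half of stage $k$, we then have
\[
Y_t=\E[P_k+\dots+P_{K+1}\mid\cF_t].
\]
The gates prevent the late, large payments from masking the early ones.

\begin{Lemma}\label{le:sym}
We have $u(0,0)=\E[P_1]$. For $t$ in the first half of stage $k$, we have $Y_t=\E[P_k+P_{k+1}\mid\cF_t]$.
\end{Lemma}

\begin{proof}
Let $1\le j\le K$. After time $T_j$, the functions $f$ and $g$ do not involve the recordings of stages $1,\dots,j$. They are odd in the gate coordinate of stage $j$ and even in the later recordings. Moreover $\chi$ is odd. Changing the sign of that gate coordinate therefore turns a solution on $[T_j,1]$ into a solution in which $Y$ and the later recordings change sign.

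By uniqueness, $Y_{T_j}$ is a function of the gate and address coordinates of stages $1,\dots,j$, and it is odd in the gate coordinate of stage $j$. This coordinate is symmetric, and independent of the $\sigma$-field generated by the others and by $\cF_{T_{j-1}}$. Hence
\[
\E[P_{j+1}+\dots+P_{K+1}\mid\cF_{T_{j-1}}]=\E[Y_{T_j}\mid\cF_{T_{j-1}}]=0.
\]
We use this with $j=1$ and, if $k<K$, with $j=k+1$.
\end{proof}

Let $E_k$ be the event that all gate and address slots of stages $1,\dots,k$ are clear. Let $\varsigma_k$ be the product of the signs of their gates. By convention $E_0$ is the sure event and $\varsigma_0=1$. We now show that the solution opens the locks.

\begin{Proposition}\label{pr:open}
Let $N$ be large and let the tree be regular. For $1\le k\le K+1$,
\begin{equation}\label{eq:open}
\P\big(\Gamma_k\Theta_k=\varsigma_{k-1}\mid\cF_{T_{k-1}}\big)\ge1-N^{-2}\qquad\text{on }E_{k-1}.
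\end{equation}
In particular, $\beta(\emptyset)\,u(0,0)\ge\alpha_1/2$.
\end{Proposition}

\begin{proof}
For $k=K+1$ the probability equals $1$. Let $k\le K$ and assume \eqref{eq:open} at rank $k+1$. Write $S_i=S_i(v_{k-1},p^k)$ and $\alpha=\alpha_{k+1}$.

\smallskip
1. \emph{The backward component follows $S$.} Let $H_i$ be the event that $|S_i|\le N^\kappa/2$ and that all gate and address slots preceding $I_{k,i}$ are clear. This event, as well as $S_i$ and $\varsigma_k$, is known at the start of $I_{k,i}$. Let $t\in I_{k,i}$. On $H_i$ we have $\P(E_k^c\mid\cF_t)\le2N\cdot N^{-5}$. The induction hypothesis therefore gives, on $H_i$,
\[
\Big|\E[P_{k+1}\mid\cF_t]-\alpha\,\varsigma_k\,\E\big[\,[\beta(v_k)]\mid\cF_t\big]\Big|\le2\alpha N^\kappa\big(N^{-2}+2N^{-4}\big).
\]
The remaining address signs of stage $k$ are uniform and independent of $\cF_t$. By \eqref{eq:reg2}, $\E[\,[\beta(v_k)]\mid\cF_t]$ is thus within $2N^{-2}$ of $S_i$. Moreover $|P_k|\le\alpha N^{-1/2-2\kappa}$. Lemma \ref{le:sym} now yields
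\begin{equation}\label{eq:track}
|Y_t-\alpha\,\varsigma_kS_i|\le2\alpha N^{-1/2-2\kappa}\qquad\text{on }H_i,\quad t\in I_{k,i}.
\end{equation}

2. \emph{The forward component records it.} Since $\chi(Y)=Y$, the final value of the $i$th recording satisfies
\[
\frac{X^{k,i}}{\lambda\alpha}=\varsigma_kS_i\,\frac{\mathcal G_i}{N}+\frac1{N\lambda\alpha}\int\phi_{I_{k,i}}(t)\,(Y_t-\alpha\,\varsigma_kS_i)\,\ud\tilde W_t,
\]
where $\mathcal G_i=\lambda^{-1}\int\phi_{I_{k,i}}\ud\tilde W$ is a standard normal vector in $\R^{N^2}$. Fix $a=4/\kappa$, and let $\|\cdot\|_a$ denote the $L^a$ norm conditional on $\cF_{T_{k-1}}$.

The Burkholder--Davis--Gundy inequality holds in Hilbert spaces with dimension-free constants. By \eqref{eq:track}, the last term above, restricted to $H_i$, therefore has norm at most $CN^{-1/2-2\kappa}$. By Gaussian concentration, $\|\,|\mathcal G_i|/N-1\|_a\le C/N$. Since $|S_i|\le N^\kappa$ on $H_i$ and $3\kappa\le1/2$, we obtain
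\[
\Big\|\Big(\frac{|X^{k,i}|}{\lambda\alpha}-|S_i|\Big)\mathbf 1_{H_i}\Big\|_a\le CN^{-1/2-2\kappa}.
\]
Let $H=\bigcap_iH_i$. Minkowski's inequality gives $\|\Delta_k\mathbf 1_H\|_a\le CN^{-2\kappa}$. Markov's inequality then gives
\[
\P\big(H\cap\{\Delta_k>N^{-\kappa}\}\mid\cF_{T_{k-1}}\big)\le CN^{-4}.
\]
On $E_{k-1}$, by \eqref{eq:reg1}, the event $H\cap E_k$ fails with conditional probability at most $CN^{-4}$. On $E_k\cap\{\Delta_k\le N^{-\kappa}\}$ we have $\Gamma_k\Theta_k=\varsigma_{k-1}$. This proves \eqref{eq:open}.

Finally, $u(0,0)=\alpha_1\beta(\emptyset)\E[\Gamma_1\Theta_1]$ by Lemma \ref{le:sym}, and $\Gamma_1\Theta_1\ge0$. The last claim follows.
\end{proof}

\subsection{The information available to an algorithm}

The tree is now random.

\begin{Proposition}\label{pr:info}
An algorithm that makes fewer than $N^{2K}$ evaluations finds $\beta(\emptyset)$ with probability at most $1/2+o(1)$ as $N\to\infty$, uniformly over all algorithms.
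\end{Proposition}

\begin{proof}
We condition on the internal randomness of the algorithm, so that it becomes deterministic. Evaluations of $b$ and $\sigma$ carry no information. An evaluation of $f$ or $g$ either is known in advance to be zero, or amounts to evaluating one payment $P_k$ at a point where $\Gamma_k\ne0$. Such a query determines a node $v$ of level $k-1$. If $v$ is not a leaf, the query also determines a word $p$ and a vector $y=(|x_{k,i}|/\lambda\alpha_{k+1})_{i\le N}$. The answer is zero unless
\begin{equation}\label{eq:guess}
\sum_{i=1}^N\big(y_i-|S_i(v,p)|\big)^2<4N^{-2\kappa}.
\end{equation}

1. \emph{An auxiliary oracle.} It keeps a list of \emph{open} nodes, which is empty at first, and treats a query at $v$ as follows.
\begin{itemize}
\item If $v$ is a leaf, it opens $v$ and reveals $\beta(v)$.
\item If $v$ has at least $N^2$ open children, it opens $v$ and reveals $\beta(v)$ and all the variables $\eta(v,\cdot)$.
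\item Otherwise it \emph{rejects} the query and answers zero.
\end{itemize}
In the first two cases the true answer can be computed from what is revealed, and it is passed to the algorithm. The run against this oracle coincides with the true run unless some rejected query satisfies \eqref{eq:guess}.

An open node of level $k$ has at least $N^{2(K-k)}$ open leaves below it, and each query opens at most one node. So the root is never opened. The run against the auxiliary oracle is therefore independent of $\beta(\emptyset)$, and succeeds with probability at most $1/2$.

\smallskip
2. \emph{Rejected queries.} Consider a rejected query $(v,p,y)$, and condition on everything revealed before it. The node $v$ is not open. So the variables $\eta(v,\cdot)$ have entered the revealed data only through the labels of its open children, of which there are fewer than $N^2$. The queries are functions of the earlier answers. By Bayes' formula, the conditional law of $\eta(v,\cdot)$ is thus its prior law multiplied by the likelihood of these labels, as if the children had been chosen in advance.

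Condition further on the variables $\eta(v,p')$ for which $p'$ is not a prefix of $p$, and consider the vector $S=(S_i(v,p))_{1\le i\le N}$. Put $S_0=0$. The prior density of $S$ is proportional to $\exp(-\frac N2\sum_i(S_i-S_{i-1})^2)$, so its precision matrix has trace at most $2N^2$. The label of a child $(v,\bar p,q)$ is of one of two forms:
\begin{itemize}
\item if $\bar p=p$, it is $S_N+\zeta(v,\bar p,q)$;
\item if $\bar p$ first differs from $p$ at index $j$, it is $2S_{j-1}-S_j+\zeta(v,\bar p,q)$ plus a known constant.
\end{itemize}
Each open child thus adds to the precision matrix a rank-one matrix of trace at most $5$. The conditional law of $S$ is Gaussian, with a precision matrix of trace at most $7N^2$. By Lemma \ref{le:ball}, the conditional probability of \eqref{eq:guess} is at most $(18N^{-\kappa})^N$.

It follows that the two runs differ with probability at most $N^{2K}(18N^{-\kappa})^N=o(1)$.
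\end{proof}

\subsection{Proof of Theorem \ref{th:lower}}

We have $\alpha_1=N^{-\nu}$ with $\nu=11+K/2+3\kappa K$. Choose $\kappa$ small and $K$ large, so that
\[
2K/\nu>4-\delta\qquad\text{and}\qquad4/\nu<\delta.
\]
Given $\eps$, let $N=\lfloor(10\eps)^{-1/\nu}\rfloor$, so that $\alpha_1\ge10\eps$. For small $\eps$ we have $d,r\le N^4\le\eps^{-\delta}$ and $N^{2K}/10\ge\eps^{-4+\delta}$. We take the family of all realizations of the coefficients above. By Lemma \ref{le:class}, it has the announced form.

Suppose that an algorithm has error at most $\eps$ on every member, and makes on average at most $N^{2K}/10$ evaluations on every member. On a regular tree, Proposition \ref{pr:open} and Chebyshev's inequality show that the sign of its output equals $\beta(\emptyset)$ with probability at least $24/25$. By Markov's inequality, it makes fewer than $N^{2K}$ evaluations with probability at least $9/10$.

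Stop it if it asks for more. We obtain an algorithm that makes fewer than $N^{2K}$ evaluations and finds $\beta(\emptyset)$, for the random tree, with probability at least $0.86-o(1)$. This contradicts Proposition \ref{pr:info} when $\eps$ is small. \qed

\appendix

\section{Auxiliary Gaussian estimates}

\begin{Lemma}\label{le:regular}
The tree of Section \ref{sec:lower} is regular with probability tending to $1$.
\end{Lemma}

\begin{proof}
Let $\mu(s)=\E\big[\,[s+\zeta]\,\big]$, where $\zeta$ is standard normal. We claim that, with probability tending to $1$, all pairs $(v,p)$ satisfy
\begin{equation}\label{eq:good}
\sum_{j=1}^N\eta(v,p_1\dots p_{j-1})^2\le20KN,\qquad\Big|2^{-N}\sum_q[\beta(v,p,q)]-\mu(S_N(v,p))\Big|\le N^{-2}.
\end{equation}
There are at most $K4^{KN}$ pairs. For each of them, the first inequality fails with probability at most $2^{N/2}e^{-5KN}$, because $\E[e^{\zeta^2/4}]=\sqrt2$. By Hoeffding's inequality, the second one fails with probability at most $2\exp(-2^{N-1}N^{-4-2\kappa})$. The claim follows by a union bound.

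Now fix a tree satisfying \eqref{eq:good}, and let $p$ be uniform. For $\theta\in\R$, the process
\[
\exp\Big(\theta S_i-\frac{\theta^2}{2N}\sum_{j\le i}\eta(v,p_1\dots p_{j-1})^2\Big),\qquad 0\le i\le N,
\]
is a supermartingale, since $\cosh s\le e^{s^2/2}$. Hence, for $i\le j$ and conditionally on $p_1,\dots,p_i$, the increment $S_j-S_i$ is centred and sub-Gaussian with variance proxy $20K$.

The probability in \eqref{eq:reg1} is thus at most $2N\exp(-N^{2\kappa}/160K)$, which is less than $N^{-4}$ for large $N$. Next, by \eqref{eq:good}, the conditional expectation in \eqref{eq:reg2} is within $N^{-2}$ of that of $[S_N+\zeta]$. If $|S_i|\le N^\kappa/2$, the latter differs from $S_i$ by at most
\[
\E\big[(|S_N-S_i+\zeta|-N^\kappa/2)_+\mid p_1,\dots,p_i\big].
\]
By the sub-Gaussian bound, this is less than $N^{-2}$ for large $N$.
\end{proof}

\begin{Lemma}\label{le:ball}
Let $S$ be a Gaussian vector in $\R^N$ whose precision matrix has trace at most $7N^2$. For all $y\in\R^N$ and $R>0$,
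\[
\P\Big(\sum_{i=1}^N(y_i-|S_i|)^2\le R^2\Big)\le(9R)^N.
\]
\end{Lemma}

\begin{proof}
By the inequality between arithmetic and geometric means, the precision matrix has determinant at most $(7N)^N$. So the density of $S$ is at most $(7N/2\pi)^{N/2}$. The event is covered by $2^N$ balls of radius $R$, each of volume at most $(2\pi e/N)^{N/2}R^N$. Its probability is therefore at most $(2\sqrt{7e}\,R)^N$, and $2\sqrt{7e}<9$.
\end{proof}

\end{document}
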